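# Extremes of branching random walks in $\mathbb R^d$, with or without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezborodov and Gantert proved that the recentred maximal displacement of a radially symmetric branching random walk in $\mathbb R^d$ is tight. We prove that it converges in law to a randomly shifted Gumbel distribution, and that the extremal point process converges, directions included. We also remove the symmetry assumption. Tightness around an explicit centring holds without symmetry or lattice conditions. The limit theorems follow from one result on the particles leaving a growing convex body.

## 1. Introduction

Let $d\ge2$, let $\mathbb S$ be the unit sphere of $\mathbb R^d$ with surface measure $d\theta$, and put $\kappa=(d-1)/2$. A branching random walk starts with one particle at $0$. In each generation, every particle is replaced by children whose displacements form an independent copy of a point process $\mathcal L$. A particle $u$ has generation $|u|$, position $X(u)$ and ancestors $u_k$. We write $u\wedge u'$ for the last common ancestor, $(\mathcal F_n)$ for the natural filtration, and
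$$R_n=\max_{|u|=n}|X(u)|.$$

### Previous results

In dimension one, Aïdékon [1] proved convergence in law of the recentred maximum, and Madaule [11] proved convergence of the extremal process.

For branching Brownian motion in $\mathbb R^d$, Mallein [12] proved tightness, and Kim, Lubetzky and Zeitouni [9] proved convergence in law. Berestycki, Kim, Lubetzky, Mallein and Zeitouni [2] obtained the extremal process, as conjectured in [15]. These limit theorems use the Bessel process.

For branching random walks with $d\ge2$, the best result on $R_n$ that I know is due to Bezborodov and Gantert [3]. Under radial symmetry, $R_n-cn-\frac{d-4}{2\lambda}\log n$ is tight given survival. Blanchet and Zhang [5] proved tightness for a different quantity, the first passage time to a distant unit ball.

### Assumption and one-dimensional input

Put $W(\xi)=\sum_{|u|=1}e^{\xi\cdot X(u)}$ and $\Psi(\xi)=\log \mathbb EW(\xi)$. We assume throughout:

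**(H)** The mean number of children exceeds $1$. For each $\theta\in\mathbb S$ there is $\lambda_\theta>0$ such that $\xi_\theta=\lambda_\theta\theta$ is interior to $\{\Psi<\infty\}$ and $\xi_\theta\cdot\nabla\Psi(\xi_\theta)=\Psi(\xi_\theta)$. Moreover, $\sup_\theta \mathbb E[W(\xi_\theta)^p]<\infty$ for some $p>1$.

The hypotheses of [3] imply (H); see Section 6. Define
$$v_\theta=\nabla\Psi(\xi_\theta),\qquad c_\theta=\theta\cdot v_\theta=\Psi(\xi_\theta)/\lambda_\theta,\qquad S^\theta(u)=\theta\cdot X(u)-c_\theta|u|.$$
We often write $\lambda$ for $\lambda_\theta$. Call $\theta$ *non-lattice* if no set $s+t\mathbb Z$ almost surely contains all $\theta\cdot X(u)$ with $|u|=1$.

Under (H), each $-\lambda S^\theta$ is a one-dimensional branching random walk in the boundary case that satisfies the moment conditions of [1]. We use two known facts about it.

**(F1)** ([4]; [1, Appendix A].) Almost surely, $\max_{|u|=n}S^\theta(u)\to-\infty$ and
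$$\sum_{|u|=n}(-\lambda S^\theta(u))e^{\lambda S^\theta(u)}\to Z_\theta<\infty,$$
with $Z_\theta>0$ on survival. The truncated derivative martingales converge in $L^1$. Consequently, for each $B\ge0$, the sums
$$\sum_{|u|=n}S^\theta(u)^-e^{\lambda S^\theta(u)}\mathbf 1\{\max_{k\le n}S^\theta(u_k)\le B\}$$
are uniformly integrable.

**(F2)** ([11, Theorem 1.1], in the form of [13, Fact 1.1].) Let $\theta$ be non-lattice. There are $\gamma_\theta>0$ and a point process $\mathcal D_\theta$ with maximum $0$ such that, for $0\le f\in C_c(\mathbb R)$,
$$\mathbb E\exp\Big(-\sum_{|u|=n}f\big(S^\theta(u)+\tfrac3{2\lambda}\log n\big)\Big)\to \mathbb Ee^{-Z_\theta\Gamma_\theta(f)},$$
where
$$\Gamma_\theta(f)=\gamma_\theta\int\lambda e^{-\lambda s}\,\mathbb E\big[1-e^{-\sum_{t\in\mathcal D_\theta}f(s+t)}\big]ds .$$

### New results

Let $\nu$ be a finite measure on $\mathbb S$ carried by non-lattice directions. Given the branching random walk, take a Poisson process $(\theta_i,s_i)$ with intensity
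$$\gamma_\theta Z_\theta\,\lambda_\theta e^{-\lambda_\theta s}\,\nu(d\theta)\,ds.$$
Replace each atom by the points $(\theta_i,s_i+t)$, where $t$ runs through an independent copy of $\mathcal D_{\theta_i}$. Call the result $\mathcal E_\nu$.

*Stable convergence* means convergence in law conditionally on any event of positive probability determined by the branching random walk. We use the vague topology on $\mathbb S\times(-\infty,\infty]$.

**Theorem 1 (radial case).** Suppose all one-dimensional projections of $\mathcal L$ have the same law, as in [3]. Then $\lambda,c,\gamma$ do not depend on $\theta$. With $r_n=cn+\frac{d-4}{2\lambda}\log n$,
$$\sum_{|u|=n}\delta_{(X(u)/|X(u)|,\;|X(u)|-r_n)}\to\mathcal E_\nu\quad\text{stably},\tag{1}$$
where $\nu=(\lambda c/2\pi)^\kappa d\theta$. In particular,
$$\mathbb P(R_n-r_n\le x\mid\text{survival})\to \mathbb E\Big[\exp\Big(-\gamma\Big(\frac{\lambda c}{2\pi}\Big)^{\kappa}e^{-\lambda x}\int_{\mathbb S}Z_\theta\,d\theta\Big)\Bigm|\text{survival}\Big].$$
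The integral is a.s. finite and positive on survival.

**Theorem 2 (no symmetry).** Let $\rho=\max_\theta c_\theta$ and $\mathbb S_{\max}=\{\theta:c_\theta=\rho\}$. Define $r_n$ by
$$n^{(d-4)/2}\int_{\mathbb S}e^{-\lambda_\theta(r_n-nc_\theta)}d\theta=1.\tag{2}$$

(a) Under (H) alone, $R_n-r_n$ is tight given survival.

(b) Suppose all directions in $\mathbb S_{\max}$ are non-lattice. Then every subsequence has a further subsequence along which (1) holds, for some $\nu\neq0$ carried by $\mathbb S_{\max}$.

(c) Suppose in addition that $\mathbb S_{\max}$ is a $k$-dimensional submanifold on which $\lambda_\theta\equiv\lambda$, and that the Hessian $H_\theta$ of $-c$ in the normal directions is nondegenerate. Then (1) holds along the full sequence, with $r_n$ replaced by
$$\rho n+\frac{k-3}{2\lambda}\log n\qquad\text{and with}\qquad \nu=\rho^\kappa\Big(\frac\lambda{2\pi}\Big)^{k/2}\frac{d\mathrm{vol}_{\mathbb S_{\max}}}{\sqrt{\det H_\theta}} .$$
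In particular, the recentred $R_n$ converges in law, given survival, to a randomly shifted Gumbel variable.

For example, (c) applies to every invertible linear image of a radial walk. There $k+1$ is the multiplicity of the largest singular value.

To state the general result, extend functions on $\mathbb S$ homogeneously of degree one. Call a sequence $h_n\in C^2(\mathbb S)$ *admissible* if $\|h_n-nh\|_{C^2}=O(\log n)$ for some $h\in C^2(\mathbb S)$ that satisfies, for some $\delta>0$,
$$h(\theta)\ge c_\theta,\qquad h(\theta')-\theta'\cdot\nabla h(\theta)\ge\delta|\theta'-\theta|^2\qquad(\theta,\theta'\in\mathbb S).$$
Let $Q_\theta$ be the Hessian of $h$ on $\theta^\perp$, and put $y_n(\theta)=h_n(\theta)-nc_\theta$. Define
$$\mu_n(d\theta)=\Big(\frac n{2\pi}\Big)^\kappa\sqrt{\det Q_\theta}\,d\theta,\qquad \nu_n(d\theta)=\lambda_\theta^\kappa\, n^{-3/2}e^{-\lambda_\theta y_n(\theta)}\mu_n(d\theta).$$
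Let $D_n(x)=\max_\theta(\theta\cdot x-h_n(\theta))$, attained at $\Theta_n(x)$. This is the signed distance from $x$ to the boundary of the convex body with support function $h_n$.

**Theorem 3.** Let $(h_n)$ be admissible. Suppose that, along some sequence of integers $n$, the measures $\nu_n$ converge weakly to a finite measure $\nu\ne0$ carried by non-lattice directions. Then along that sequence
$$\mathcal E_n:=\sum_{|u|=n}\delta_{(\Theta_n(X(u)),\,D_n(X(u)))}\to\mathcal E_\nu\quad\text{stably}.$$
Moreover, $\int\gamma_\theta Z_\theta\,d\nu$ is a.s. finite and positive on survival, and
$$\mathbb P\Big(\max_{|u|=n}D_n(X(u))\le x\Big)\to\mathbb E\exp\Big(-\int\gamma_\theta Z_\theta e^{-\lambda_\theta x}\nu(d\theta)\Big).$$

**Corollary 4 (the whole front).** Under (H) alone, so also for walks on $\mathbb Z^d$,
$$\max_{\theta\in\mathbb S}\Big(\max_{|u|=n}\theta\cdot X(u)-nc_\theta-\frac{d-4}{2\lambda_\theta}\log n\Big)$$
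converges in law, given survival, to a finite random variable.

### Method

The use of barriers, conditioning on an early generation, and counting clusters by a first moment follows the one-dimensional theory [1, 6]. Caps of radius $n^{-1/2}$ come from [12].

The main additional step is to invert an Abel transform. This writes a test function of $D_n(x)$ as an average of functions of the linear quantities $\theta\cdot x-h_n(\theta)$. We then need only one-dimensional local limit theorems, and the constants are identified by (F2). No regularity of $\theta\mapsto Z_\theta$ is used; for branching Brownian motion this function is nowhere locally bounded [8].

Constants $C,\delta>0$ may change from line to line and never depend on $n$ or $\theta$. We fix $a=1/10$ and $b=1/7$.

## 2. Random walk estimates

The interior of $\{\Psi<\infty\}$ is convex, so it contains $0$. No projection is constant on the support of the mean measure of $\mathcal L$, since (H) would then give $\Psi(0)=0$. Hence $\nabla^2\Psi$ is positive definite. So $\lambda_\theta$ is unique, and it is smooth in $\theta$ by the implicit function theorem. Put $\lambda_0=\min_\theta\lambda_\theta$. The identity
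$$\lambda_{\theta'}(c_{\theta'}-\theta'\cdot v_\theta)=\Psi(\xi_{\theta'})-\Psi(\xi_\theta)-v_\theta\cdot(\xi_{\theta'}-\xi_\theta)$$
gives
$$c_{\theta'}-\theta'\cdot v_\theta\ge\delta|\theta'-\theta|^2.\tag{3}$$

The $k$-th *mark* of $u$ consists of $X(u_k)-X(u_{k-1})$ together with the displacements and subtrees of the other children of $u_{k-1}$. Under $P_\theta$, let the marks be i.i.d. with law $\mathbb E\sum_{|u|=1}e^{\lambda S^\theta(u)}\mathbf 1\{\text{mark of }u\in\cdot\}$. Write
$$Y_k=X(u_k)-kv_\theta,\qquad S_k=\theta\cdot Y_k=S^\theta(u_k),\qquad \hat S_k=S_{n-k}-S_n.$$
The branching property gives the many-to-one formula (cf. [10]):
$$\mathbb E\sum_{|u|=n}F(\text{marks of }u)=E_\theta[e^{-\lambda S_n}F].$$

Let $\zeta(w)$ be the maximum of the logarithm of the number of children of $w$ and the norms of their displacements. It has an exponential tail under $\mathbb P$. By Hölder's inequality and (H),
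$$P_\theta(\zeta(u_k)>t)\le Ce^{-\delta t}.\tag{4}$$
So $Y$ is a centred walk with uniform exponential moments. The variance $\sigma_\theta^2$ of $S_1$ is continuous and positive. By the Berry–Esseen theorem, $P_\theta(S_n\in I)\le Cn^{-1/2}$ for all unit intervals $I$. We call this the concentration bound.

Let $\tau_x=\min\{k\ge1:S_k>x+k^b\}$, and define $\hat\tau_x$ from $\hat S$ in the same way. Everything proved for $S$ also holds for $\hat S$, which has the law of $-S$.

**Lemma 5.** For $x,x'\ge0$, $r>0$, $n\ge1$ and unit intervals $I$:

(a) $\sqrt n\,P_\theta(\tau_x>n)+E_\theta[|S_n|;\tau_x>n]\le C(1+x)$.

(b) $P_\theta(\tau_x>n/3,\ S_n\in I)\le C(1+x)/n$.

(c) $P_\theta(\tau_x>n/3,\ \hat\tau_{x'}>n/3,\ S_n\in I)\le C(1+x)(1+x')n^{-3/2}$.

(d) $P_\theta(\max_{k\le n}|Y_k|\ge r,\ S_n\in I)\le C\sqrt n/r^2$.

*Proof.* For (a) we use a correlation argument as in [7]. Let $\tau=\tau_x$ and $\Xi=\sum_k(S_k-S_{k-1}-k^b)^+$. The second moment of $\Xi$ is bounded, and $S_\tau\le x+2\tau^b+\Xi$. Optional stopping gives $E_\theta[-S_n;\tau>n]=E_\theta[S_\tau;\tau\le n]$. Since $S_n\le x+n^b$ on $\{\tau>n\}$,
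$$E_\theta[|S_n|;\tau>n]\le C(1+x)+2E_\theta(\tau\wedge n)^b.$$
Both $S_n^-$ and $\mathbf 1\{\tau>n\}$ decrease in the increments. By Harris' inequality, the left side is at least $E_\theta[S_n^-]P_\theta(\tau>n)\ge\delta\sqrt nP_\theta(\tau>n)$.

Let $q=\max_{k\le n}\sqrt kP_\theta(\tau>k)$. For every $k_0$ we have $E_\theta(\tau\wedge n)^b\le k_0^b+Cqk_0^{b-1/2}$. Taking $k_0$ a large constant gives $q\le C(1+x)$, and (a) follows.

For (b) and (c), apply (a) to the outer thirds and the concentration bound to the middle third. For (d), the walk must move by $r/2$ within one of the two halves. Apply Doob's inequality to that half and the concentration bound to the other. ∎

We also need sharp asymptotics when the step law varies with $n$. For a fixed law see [14, Proposition 2.8]. Put
$$B_n(x,x')=\{S_k\le x\text{ for }0\le k\le n/2,\ \ \hat S_k\le x'\text{ for }0\le k<n/2\}.$$
Let $\phi_*(t)=(\sin(\varepsilon_0t)/t)^2$, where $\varepsilon_0>0$ is a small constant.

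**Lemma 6.** Let $\theta_n\to\theta$, $0\le x_n\to x$, $0\le x_n'\to x'$ and $z_n=o(\sqrt n)$. Let continuous functions $\phi_n$ converge locally uniformly to $\phi$, with $\sup_{n,t}(1+t^2)|\phi_n(t)|<\infty$. Assume that $\theta$ is non-lattice or that $\phi_n\equiv\phi_*$. Then every limit point of $n^{3/2}E_{\theta_n}[\phi_n(S_n-z_n);B_n(x_n,x_n')]$ has the form
$$\sqrt{2/\pi}\;\sigma_\theta^{-3}\,UU'\int\phi,\qquad 0\le U-x\le C\sqrt{1+x},\quad 0\le U'-x'\le C\sqrt{1+x'}.$$

*Proof.* Write $P=P_{\theta_n}$ and $\sigma=\sigma_\theta$. Let $p_t$ be the $N(0,\sigma^2t)$ density.

*Step 1: the free walk.* If $j/n\to t>0$, then
$$\sup_z\Big|\sqrt n\,E\phi_n(S_j-z)-p_t(z/\sqrt n)\int\phi\Big|\to0.\tag{5}$$
This is Stone's theorem [16], whose Fourier proof applies as follows. The characteristic functions of the steps converge locally uniformly, and the third moments are bounded. So for large $n$ their moduli at $s$ are at most $e^{-\delta s^2}$ for $|s|\le2\varepsilon_0$. If $\theta$ is non-lattice, the same holds on any fixed compact set.

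Fourier inversion now gives (5) for $\phi_*$. In the non-lattice case it gives (5) for every continuous integrable function with compactly supported Fourier transform. A function in $C_c$ can be squeezed between two such functions with arbitrarily close integrals. The concentration bound reduces the general case to $C_c$.

*Step 2: one barrier.* Let $\tau=\min\{j:S_j>x_n\}$ and $\omega=S_\tau-x_n$. Then $0\le\omega\le\tau^b+\Xi$. Since $\tau\le\tau_{x_n}$, Lemma 5(a) gives $E\omega^2\le C(1+x_n)^{4b}$. Pass to a subsequence along which $ES_\tau\to U$, and similarly for $\hat S$ with limit $U'$. These limits satisfy the stated bounds.

Let $k/n\to t>0$ and $V_j=(x_n-S_j)/\sqrt n$. Extend $G\in C_c^\infty(0,\infty)$ to an odd function, and put $H(s,\cdot)=p_s*G$. By Taylor's formula and the heat equation, $H((k-j)/n,V_j)$ has drift $o(1/n)$ per step, uniformly. Since $E(\tau\wedge k)=O(\sqrt n)$, optional stopping gives
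$$E[G(V_k);\tau>k]=H\big(\tfrac kn,\tfrac{x_n}{\sqrt n}\big)+E\Big[H\big(\tfrac{k-\tau}n,\tfrac\omega{\sqrt n}\big);\tau\le k\Big]+o(n^{-1/2}).$$
Now $H(s,0)=0$, the times $\tau$ are tight, and $\omega$ is bounded in $L^2$. So the right side is $n^{-1/2}(U\partial_yH(t,0)+o(1))$.

The measures $\sqrt nP(V_k\in\cdot,\tau>k)$ have bounded first moments by Lemma 5(a). By Lemma 5(b) they give mass $O(\eta)+o(1)$ to $[0,\eta]$. They therefore converge weakly to $Um_t(y)dy$ on $[0,\infty)$, where
$$m_t(y)=\frac{2y}{\sigma^2t}p_t(y).$$

*Step 3: gluing.* Fix a small $\varepsilon>0$, and let $t=(1-\varepsilon)/2$ and $k=\lfloor tn\rfloor$. First impose the barriers only on the first and last $k$ steps. By Steps 1 and 2, the limit is then
$$UU'\Big(\int\phi\Big)\iint m_t(y)m_t(y')p_\varepsilon(y-y')\,dy\,dy'.$$
As $\varepsilon\to0$, the double integral tends to $\int_0^\infty m_{1/2}^2=\sqrt{2/\pi}\,\sigma^{-3}$.

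It remains to bound the paths that respect the outer barriers but violate a barrier in the middle block. By Lemma 5(c), those with $|S_n-z_n|>n^{1/4}$ contribute $o(n^{-3/2})$. For the others, fix the unit interval containing $S_n$, and let $\eta=\varepsilon^{1/6}$. A violation forces $S_j\ge-\eta\sqrt n$ for some $j$ in the middle block. So either $S_k\ge-2\eta\sqrt n$, or the walk moves by $\eta\sqrt n$ within that block.

The first case has probability at most $C\eta n^{-3/2}$, by Lemma 5(b) applied to the first $k$ steps and to the remaining steps reversed. The second has probability at most $C\sqrt\varepsilon\,\eta^{-2}n^{-3/2}$, by Lemma 5(a) and (d). Sum against $|\phi_n|$ and let $\varepsilon\to0$. ∎

## 3. Geometry and localisation

In this section $(h_n)$ is admissible, $\nu_n(\mathbb S)$ is bounded, and $n$ is large. No lattice condition is used. Note that $y_n\ge-C\log n$.

### Geometry

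Fix $M$, suppose $|D_n(x)|\le M$, and write $\Theta=\Theta_n(x)$. The Lagrange condition gives $x=\nabla h_n(\Theta)+D_n(x)\Theta$. Hence
$$\theta\cdot x-h_n(\theta)=D_n(x)\,\theta\cdot\Theta-[h_n(\theta)-\theta\cdot\nabla h_n(\Theta)]\le D_n(x)-\delta n|\theta-\Theta|^2.\tag{6}$$
For $|\theta-\Theta|=O(n^{-1/2})$, the bracket equals $\frac n2Q_\Theta(z,z)+o(1)$, where $z$ is the projection of $\theta$ on $\Theta^\perp$. Define the Abel transform
$$\mathcal A\varphi(\theta,s)=(2\pi)^{-\kappa}\int_{\mathbb R^{d-1}}\varphi(\theta,s-|z|^2/2)\,dz.$$
A change of variables gives
$$\int\varphi(\theta,\theta\cdot x-h_n(\theta))\,\mu_n(d\theta)=\mathcal A\varphi(\Theta,D_n(x))+o(1).\tag{7}$$
This is uniform in such $x$, and over bounded equicontinuous families of functions $\varphi$ that vanish for $s<-M$.

If $\psi$ is $M$-Lipschitz on $\mathbb S$, then (6) also gives
$$\max_\theta\big(\theta\cdot x-h_n(\theta)+\psi(\theta)\big)=D_n(x)+\psi(\Theta)+O(1/n),\tag{8}$$
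and every maximiser is within $O(1/n)$ of $\Theta$.

**Cap property.** Let $x\in\mathbb R^d$, $N\ge1$, $\|\psi\|_{C^2}\le N$ and $|t|\le N$. If $\max_\theta(\theta\cdot x-\psi(\theta))\ge t$, then $\{\theta:\theta\cdot x-\psi(\theta)\ge t-1\}$ has surface measure at least $\delta N^{-\kappa}$.

For $|x|\le4N$ this follows from Taylor's formula at the maximiser. Otherwise the set contains $\{\theta:\theta\cdot x\ge|x|/2\}$.

Put $S^*(u)=\max_\theta S^\theta(u)$. The cap property and the many-to-one formula give
$$\mathbb E\#\{|u|=k:S^*(u)\ge t\}\le C(1+k+t)^\kappa e^{-\lambda_0t},\qquad t\ge0.\tag{9}$$
So the event $\Omega_L=\{S^*(u)\le L+|u|^a\text{ for all }u\}$ has probability tending to $1$ as $L\to\infty$.

**The one-point case.** We will also apply Sections 3 and 4, and Steps 1 and 2 of Section 5, in a degenerate setting. Replace $\mathbb S$ by a single direction $\{\theta\}$, and take $\kappa=0$, $\mu_n=\delta_\theta$ and $y_n=-\frac3{2\lambda}\log n$. Then $\nu_n=\delta_\theta$, the transform $\mathcal A$ is the identity, and all geometric statements are trivial.

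### The barrier

For $0\le k\le n$, put
$$\bar k=k\wedge(n-k),\qquad T_k^\theta(u)=S^\theta(u_k)-y_n(\theta)\mathbf 1\{k>n/2\},\qquad T_k^*=\max_\theta T_k^\theta.$$
Thus $T_n^*(u)=D_n(X(u))$.

**Lemma 7.** $\displaystyle\lim_{L\to\infty}\limsup_n\mathbb P\big(\exists k\le n,\ |u|=k:\ T_k^*(u)>L+\bar k^a\big)=0.$

*Proof.* Times $k\le n/2$ are covered by $\Omega_L$. Suppose the path of $u$ first violates the barrier at time $k=n-j>n/2$. By the cap property, $T^\theta_k\ge L+j^a-1$ on a set of directions of $\mu_n$-measure at least $\delta$. For these $\theta$ and $1\le i\le k/3$,
$$S_i\le L+i^a,\qquad S_{k-i}-S_k\le1+j+i^a.$$
For the second bound, note that $k-i\le n/2$ forces $j\ge n/4$, and then $j$ absorbs the term $-y_n\le C\log n$.

Apply the many-to-one formula and Lemma 5(c), summing over unit intervals for $T_k^\theta$. The expected number of such $u$ is at most $C(1+L)(1+j)e^{-\lambda_0(L+j^a)}\nu_n(\mathbb S)$. Sum over $j$. ∎

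### Typical paths

For $|u|=n$ and $\bullet\in\{\theta,*\}$, define
$$\alpha^\bullet=\max_{0\le k\le n/2}(T_k^\bullet-k^a),\qquad \beta^\bullet=\max_{0\le j<n/2}(T_{n-j}^\bullet-T_n^\bullet-j^a).$$
Let $\alpha_\ell^\bullet$ and $\beta_\ell^\bullet$ be the same maxima over indices at most $\ell$. All these quantities are nonnegative.

- A particle $u$ is *$L$-tame* if $|T_n^*|$, $\alpha^*$ and $\beta^*$ are at most $L$.
- A pair $(u,\theta)$ is an *$L$-candidate* if $-T_n^\theta$, $\alpha^\theta$ and $\beta^\theta$ are at most $L$.

For a property $\mathcal B$ of pairs, define
$$\begin{aligned}\mathbf M_n^L(\mathcal B)&=\mathbb E\int\#\{u:(u,\theta)\text{ is an $L$-candidate with }\mathcal B\}\,\mu_n(d\theta)\\&=\int\lambda^{-\kappa}n^{3/2}E_\theta\big[e^{-\lambda T_n^\theta};\ L\text{-candidate},\ \mathcal B\big]\,\nu_n(d\theta).\end{aligned}\tag{10}$$
If $u$ is $L$-tame and $T_n^\theta\ge T_n^*-1$, then $(u,\theta)$ is an $(L+1)$-candidate. So for any property $\mathcal B$ of $u$, the cap property gives
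$$\mathbb E\#\{L\text{-tame }u\text{ with }\mathcal B\}\le C\,\mathbf M_n^{L+1}(\mathcal B).\tag{11}$$

The *$m$-cluster* of $u$ is the set of generation-$n$ descendants of $u_{n-m}$. Let $\mathcal K_m(u)$ be the multiset of their positions relative to $X(u)$. It depends only on the last $m$ marks. Call it *small* if it has at most $K_m$ points, all of norm at most $K_m$. We choose $K_m$ so that $\sup_\theta P_\theta(\mathcal K_m\text{ is not small})\le m^{-4}$. This is possible by Dini's theorem, because the law of the marks is continuous in $\theta$ in total variation.

A pair $(u,\theta)$ is *$\ell$-regular* if the following hold, where $\nabla_{\mathbb S}$ is the spherical gradient.

- **(R1)** $y_n(\theta)\le\log^2n$, $\ |\nabla_{\mathbb S}y_n(\theta)|^2\le\ell^an$, $\ T_n^\theta\le\ell^a$ and $|Y_n|^2\le\ell^an$.
- **(R2)** For $\ell\le k\le n/2$, both $S_k$ and $\hat S_k$ are at most $-k^b$. Also, $|Y_j|^2$ and $|Y_n-Y_{n-j}|^2$ are at most $k^{1+a}$ for all $j\le k$.
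- **(R3)** $\zeta(u_k)\le\bar k^a$ for $\ell\le k<n-\ell$.

**Lemma 8.** Fix $L$.

(i) The total mass of $\mathbf M_n^L$ is bounded, and
$$\lim_{\ell\to\infty}\limsup_n\mathbf M_n^L(\text{not $\ell$-regular, or $\mathcal K_\ell$ not small})=0.$$

(ii) For large $\ell$ and $n\ge n(\ell)$, every $\ell$-regular pair satisfies $T_n^*\le C\ell^a$, and $T_k^*\le-\frac34\bar k^b$ for $\ell\le k\le n-\ell$.

*Proof of (i).* In (10), split according to the unit interval containing $T_n^\theta$. By Lemma 5(c), the mass of $\{T_n^\theta\ge t\}$ is at most $Ce^{-\lambda_0t}$ for $t\ge-L$. Likewise, a set of directions has mass at most $C$ times its $\nu_n$-measure. This bounds the total mass and handles the condition on $T_n^\theta$.

*Conditions on $\theta$.* Clearly $\sum_n\nu_n(y_n>\log^2n)<\infty$. For $\psi=\lambda y_n$, integration by parts on $\mathbb S$ gives
$$\int|\nabla_{\mathbb S}\psi|^2e^{-\psi}d\theta=\int(\Delta_{\mathbb S}\psi)e^{-\psi}d\theta\le Cn\int e^{-\psi}d\theta.$$
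Hence $\limsup_n\nu_n(|\nabla_{\mathbb S}y_n|^2>\ell^an)\le C\ell^{-a}$.

*Conditions on the path.* We may now assume $|S_n|\le2\log^2n$. Since $a<b$, a candidate with $S_n$ in a unit interval $I$ then lies in
$$\mathcal G=\{S_k\le L+k^b\text{ and }\hat S_k\le L+k^b\text{ for all }k\le n,\ S_n\in I\}.$$
This event has the same form under time reversal. So we treat only the conditions at the start of the path.

Let $R$ depend on the first $k\le2n/3$ marks. Lemma 5(c), applied to the remaining steps, gives
$$P_\theta(R\cap\mathcal G)\le Cn^{-3/2}E_\theta[(k^b+|S_k|)\mathbf 1_R;\tau_L>k]\le Cn^{-3/2}kP_\theta(R)^{1/2}.\tag{12}$$
The last bound handles the cluster condition by the choice of $K_\ell$. It handles (R3) by (4), and the bounds on $Y$ in (R2) by Bernstein's inequality. In the latter two cases $P_\theta(R)\le Ce^{-\delta k^a}$, and we sum over $k\ge\ell$.

On $\{\tau_L>k,\ S_k>-k^b\}$, the walk reversed from time $k$ stays below $L+2k^b$. Lemma 5(c), summed over $O(k^b)$ intervals, gives
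$$P_\theta(\tau_L>k,\ S_k>-k^b)\le Ck^{2b-3/2}.\tag{13}$$
By the first bound in (12), $P_\theta(\mathcal G,\ S_k>-k^b)\le Cn^{-3/2}k^{3b-3/2}$. This is summable in $k$, since $b<1/6$.

Finally, if $|Y_n|^2>\ell^an$, then $Y$ moves by at least $r=\sqrt{\ell^an}/3$ over one third of the path. For the middle third use Lemma 5(d). For the first third, of length $n'$, use
$$P_\theta(\tau_L>n',\ |Y_{n'}|\ge r)\le r^{-2}E_\theta|Y_{\tau_L\wedge n'}|^2\le Cr^{-2}E_\theta(\tau_L\wedge n)\le C\ell^{-a}n^{-1/2}.$$
The last third is symmetric. In each case the other two thirds contribute a factor $C/n$. This proves (i).

*Proof of (ii).* By (3),
$$S^{\theta'}(u_k)\le S_k+|\theta'-\theta||Y_k|-\delta k|\theta'-\theta|^2.$$
For $\ell\le k\le n/2$, this gives $T_k^*\le S_k+C|Y_k|^2/k\le-k^b+Ck^a$.

For $k>n/2$ we also need the following bound, uniform over $\theta$ with $y_n(\theta)\le\log^2n$:
$$y_n(\theta')\ge y_n(\theta)-C|\nabla_{\mathbb S}y_n(\theta)||\theta'-\theta|-o(n)|\theta'-\theta|^2.$$
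If $|\theta'-\theta|\ge n^{-1/4}$, it follows from $y_n\ge-C\log n$. Otherwise, note that $\theta$ is within $o(1)$ of a zero of $h-c\ge0$. The Hessian of $h-c$ is nonnegative at such a zero. So the Hessian of $y_n$ is at least $-o(n)$ between $\theta$ and $\theta'$, and Taylor's formula applies.

Combining the two displays gives, for $k>n/2$,
$$T_k^*\le T_k^\theta+C\big(|Y_k|^2+|\nabla_{\mathbb S}y_n(\theta)|^2\big)/n\le T_k^\theta+C(\bar k\vee\ell)^a.$$
Now $T_n^\theta\le\ell^a$, and $T_k^\theta\le\ell^a-\bar k^b$ for $n/2<k\le n-\ell$. This proves (ii). ∎

### Genealogy

Let $J_m$ count the $L$-tame particles $u$ such that either $\mathcal K_m(u)$ is not small, or some $L$-tame $u'$ has $m\le|u\wedge u'|<n-m$.

**Lemma 9.** For fixed $L$, $\ \lim_{m\to\infty}\limsup_n\mathbb EJ_m=0$.

*Proof.* By (11) and Lemma 8(i), it suffices to consider an $m$-regular $(L+1)$-candidate $(u,\theta)$ and bound the conditional probability that $u'$ exists. Being such a pair depends only on the offspring displacements of $u_0,\dots,u_{n-1}$. Condition on these. The subtrees off the path are then independent copies of the branching random walk.

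Let $w\ne u_{k+1}$ be a child of $u_k$, with $m\le k<n-m$. By (R3) there are at most $e^{\bar k^a}$ such children.

*Case $k+1\le n/4$.* Lemma 8(ii) and (R3) give $S^{\theta'}(w)\le-k^b/2$ for all $\theta'$. Count the tame descendants of $w$ through candidates, as in (11). The first third of the remaining path ends by time $n/2$, so Lemma 5(c) applies. Their expected number is at most
$$C\int\big(k^a+|S^{\theta'}(w)|\big)e^{\lambda_{\theta'}S^{\theta'}(w)}\nu_n(d\theta')\le Ce^{-\delta k^b}.$$

*Case $k+1>n/4$.* Using also $y_n\ge-C\log n$, we get $S^{\theta'}(w)-y_n(\theta')\le-\bar k^b/2$ for all $\theta'$. A tame descendant of $w$ must then have $S^*\ge\bar k^b/2-L$ relative to $w$, after $n-k-1\le4\bar k$ generations. By (9), this has probability at most $Ce^{-\delta\bar k^b}$.

The total is at most $C\sum_{j\ge m}e^{j^a-\delta j^b}$, which tends to $0$. ∎

## 4. The first moment

Assume the hypotheses of Theorem 3. Fix a smooth $f\ge0$ supported in $\mathbb S\times[-A,A]$. Take $L\ge A+1$ and $\ell\ge m$, and put
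$$\chi(t)=1\wedge(L-t)^+,\qquad \Phi(t)=\frac{1-e^{-t}}t,\qquad\Phi(0)=1.$$
For $|u|=n$, let $f_u=f(\Theta_n(X(u)),D_n(X(u)))$. Let $F_u$ be the sum of $f_{u'}$ over the $m$-cluster of $u$. The terms $f_u\Phi(F_u)$ in one cluster add up to $1-e^{-F_u}$. For $|w|=\ell$, define
$$N_w=\sum_{|u|=n,\ u_\ell=w}\chi(\alpha^*)\chi(\beta^*)\,\mathbf 1\{\mathcal K_m(u)\text{ small}\}\,f_u\Phi(F_u).$$
Only $L$-tame particles contribute to $N_w$. Define also
$$g(\theta,s,\mathcal K)=\mathbf 1\{\mathcal K\text{ small}\}\,f(\theta,s)\,\Phi\Big(\sum_{x\in\mathcal K}f(\theta,s+\theta\cdot x)\Big),$$
$$\Gamma_\theta^{L,m,\ell}=\frac{\sqrt{2/\pi}}{\lambda\sigma_\theta^3}\,E_\theta\Big[\hat S_\ell^-\,\chi(\beta_\ell^\theta)\int e^{-\lambda s}g(\theta,s,\mathcal K_m)\,ds\Big],$$
$$q_w=\chi(\alpha_\ell^*(w))\int\lambda S^\theta(w)^-e^{\lambda S^\theta(w)}\,\Gamma_\theta^{L,m,\ell}\,\nu(d\theta).$$

The number $\Gamma_\theta^{L,m,\ell}$ involves only the last $\ell$ marks. It depends neither on $n$ nor on $(h_n)$, and it is the same in the one-point case. It is nondecreasing in $L$. By Lemma 5(a) it is at most $C(1+L)$, uniformly in $m$ and $\ell$.

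**Proposition 10.** For fixed $L$ and $m$,
$$\lim_{\ell\to\infty}\limsup_n\mathbb E\sum_{|w|=\ell}\big|\mathbb E[N_w\mid\mathcal F_\ell]-q_w\big|=0.$$

*Proof. Step 1: Abel inversion.* Let $\mathcal I\varphi(s)=(2\pi)^{-1/2}\int_{\mathbb R}\varphi(s-z^2/2)\,dz$. Then $\mathcal A=\mathcal I^{2\kappa}$, and polar coordinates give $\mathcal I^2\varphi(s)=\int_{-\infty}^s\varphi$. Put
$$\varphi=\partial_s^\kappa g\quad\text{if }\kappa\in\mathbb Z,\qquad\varphi=\mathcal I\,\partial_s^{\kappa+1/2}g\quad\text{otherwise}.$$
Then $\mathcal A\varphi=g$, and $\varphi$ vanishes for $s<-A$.

The derivatives of $g$ of each order are bounded uniformly in $\mathcal K$. Also, $\{z:|s-z^2/2|\le A\}$ has measure bounded uniformly in $s$. So the functions $\varphi(\cdot,\cdot,\mathcal K)$ are uniformly bounded and equicontinuous. By Fubini's theorem,
$$\lambda^{-\kappa}\int e^{-\lambda s}\varphi\,ds=\int e^{-\lambda s}g\,ds.\tag{14}$$

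*Step 2: reduction to one direction.* Fix $M\ge A$. For a pair $(u,\theta)$, let $\mathcal H$ be the event that $S_k\le0$ for $\ell\le k\le n/2$ and $\hat S_k\le0$ for $\ell\le k<n/2$. Put
$$G_1=\chi(\alpha^*)\chi(\beta^*)\,\mathbf 1\{T_n^*\le M\}\,\varphi(\theta,T_n^\theta,\mathcal K_m),$$
$$G_2=\chi(\alpha_\ell^*)\chi(\beta_\ell^\theta)\,\mathbf 1_{\mathcal H}\,\varphi(\theta,T_n^\theta,\mathcal K_m).$$

By (7) and (8), $\int G_1\,d\mu_n$ differs from the term of $u$ in $N_w$ by $o(1)$, uniformly. Both vanish unless $u$ is $(L\vee M)$-tame. The expected number of such particles is bounded, by (11) and Lemma 8. So replacing each term by $\int G_1d\mu_n$ costs $o(1)$ in $L^1$ in total.

Next, write
$$|G_1-G_2|\le\big|G_1-G_2\mathbf 1\{T_n^*\le M\}\big|+|G_2|\,\mathbf 1\{T_n^*>M\}.$$

The first term is bounded. It vanishes outside $(L+M+A)$-candidates, because $\beta^\theta\le\beta^*+T_n^*-T_n^\theta$. We claim that it is uniformly $o(1)$ on $\ell$-regular pairs when $\ell$ is large. We may assume $-A\le T_n^\theta\le T_n^*\le M$. Then $\mathcal H$ holds by (R2). Lemma 8(ii) gives $\alpha^*=\alpha_\ell^*$ and $\beta^*=\beta_\ell^*$. By (6), $|\theta-\Theta_n(X(u))|=O(n^{-1/2})$. The last $\ell$ steps are bounded by (R2), so (8) gives $\beta_\ell^*=\beta_\ell^\theta+o(1)$. This proves the claim.

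The second term is bounded and vanishes outside $L$-candidates. By both parts of Lemma 8, $\limsup_n\mathbf M_n^L(T_n^*>M)\to0$ as $M\to\infty$. This bound does not involve $\ell$.

Put $N_w'=\sum_{u:\,u_\ell=w}\int G_2\,d\mu_n$, which does not depend on $M$. Let $n$, then $\ell$, then $M$ tend to infinity. Lemma 8(i) gives
$$\lim_{\ell\to\infty}\limsup_n\mathbb E\sum_{|w|=\ell}|N_w-N_w'|=0.$$

*Step 3: computation.* Put $x=-S^\theta(w)$ and $x'=-\hat S_\ell$. Then $\mathcal H$ is the event $B_{n-2\ell}(x,x')$ for the middle $n-2\ell$ steps, and it is empty unless $x,x'\ge0$. Also, $T_n^\theta$ is the sum of these steps minus $y_n(\theta)+x-x'$. The many-to-one formula gives
$$\mathbb E[N_w'\mid\mathcal F_\ell]=\chi(\alpha_\ell^*(w))\int e^{-\lambda x}\Lambda_n(\theta)\,\nu_n(d\theta),$$
where, for the walk started at $S_\ell=-x$,
$$\Lambda_n(\theta)=\lambda^{-\kappa}n^{3/2}E_\theta\big[\chi(\beta_\ell^\theta)\,e^{-\lambda T_n^\theta}\varphi(\theta,T_n^\theta,\mathcal K_m);\ \mathcal H\big].$$
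By Lemma 5, $e^{-\lambda x}|\Lambda_n(\theta)|$ is bounded by a deterministic constant.

Let $\theta_n\to\theta$, with $\theta$ non-lattice and $y_n(\theta_n)\le\log^2n$. Condition on the last $\ell$ marks and apply Lemma 6 to the middle steps. We may integrate the result over these marks by domination. Indeed, Lemma 5(c) bounds the integrand by $C(1+|x|)(1+|x'|)$. The density of the marks is $e^{\xi_{\theta_n}\cdot z-\ell\Psi(\xi_{\theta_n})}$, where $z$ is their total displacement, and $\xi_\theta$ is interior to $\{\Psi<\infty\}$.

By (14), every limit point of $\Lambda_n(\theta_n)$ is therefore within
$$C\,E_\theta\Big[\chi(\beta_\ell^\theta)\Big(\sqrt{1+|x|}\,(1+|x'|)+(1+|x|)\sqrt{1+|x'|}\Big)\Big]\tag{15}$$
of $\lambda x^+\Gamma_\theta^{L,m,\ell}$.

By Skorokhod's theorem, choose $\theta_n\to\theta$ almost surely, with laws proportional to $\nu_n$ and $\nu$. By Borel–Cantelli, $y_n(\theta_n)\le\log^2n$ eventually. Fatou's lemma now bounds $\limsup_n|\mathbb E[N_w'\mid\mathcal F_\ell]-q_w|$ by the integral of (15) against $\chi(\alpha^*_\ell(w))e^{-\lambda x}\nu(d\theta)$.

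Sum over $w$ and take expectations. The deterministic bound above allows us to exchange $\limsup_n$ and $\mathbb E$. By Lemma 5(a) and Cauchy–Schwarz,
$$E_\theta[1+|S_\ell|;\tau_L>\ell]\le C,\qquad E_\theta\big[\sqrt{1+|S_\ell|};\tau_L>\ell\big]\le C\ell^{-1/4},$$
and likewise for $\hat S$. By the many-to-one formula, the total error is $O(\ell^{-1/4})$. ∎

## 5. Proof of Theorem 3

Below, $\varepsilon_L$ denotes a quantity that does not depend on $m,\ell,n$ and tends to $0$ as $L\to\infty$.

*Step 1: Poisson approximation.* Suppose that $J_m=0$ and that the barrier of Lemma 7 holds with $L-A-1$ in place of $L$. Then every $u$ with $f_u>0$ is $L$-tame, and all its cutoffs in $N_w$ equal $1$. All such $u$ descending from the same $w$ lie in one cluster. Hence
$$e^{-\mathcal E_n(f)}=\prod_{|w|=\ell}\big(1-(N_w\wedge1)\big).\tag{16}$$

In general, one cluster contributes at most $1$ to $N_w$. So if $N_w>1$, every tame descendant of $w$ is counted in $J_m$. Therefore
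$$\sum_w\big(N_w-(N_w\wedge1)\big)\le\|f\|_\infty J_m.$$

The factors in (16) are independent given $\mathcal F_\ell$. With $p_w=\mathbb E[N_w\wedge1\mid\mathcal F_\ell]$,
$$\Big|\prod_w(1-p_w)-e^{-\sum_wq_w}\Big|\le\sum_w|p_w-q_w|+\sum_wq_w^2.\tag{17}$$
By (F1) and bounded convergence, $\mathbb E\max_wq_w\to0$ as $\ell\to\infty$. By Lemma 5(a), $\mathbb E\sum_wq_w$ is bounded. So $\sum_wq_w^2\to0$ in probability.

*Step 2: the derivative martingale.* We have $\sum_wq_w=\int Z_\theta^{L,\ell}\,\Gamma_\theta^{L,m,\ell}\,d\nu$, where
$$Z_\theta^{L,\ell}=\sum_{|w|=\ell}\chi(\alpha_\ell^*(w))\,\lambda S^\theta(w)^-e^{\lambda S^\theta(w)},\qquad\mathbb EZ_\theta^{L,\ell}\le C(1+L).$$
For each $\theta$, (F1) gives $Z_\theta^{L,\ell}\to Z_\theta$ a.s. on $\Omega_{L-1}$.

This sequence is uniformly integrable. The part coming from paths with $\max_kS^\theta(w_k)\le B$ is uniformly integrable by (F1). By (13) and Lemma 5(a), the remaining part has mean at most
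$$C\sum_{k\le\ell:\ L+k^a>B}E_\theta[S_\ell^-;\ \tau_L>\ell,\ S_k>0]\le C\sum_{k:\ L+k^a>B}k^{3b-3/2}.$$
This tends to $0$ as $B\to\infty$, uniformly in $\ell$.

Dominated convergence in $\theta$ now gives $\mathbb E[\int|Z_\theta^{L,\ell}-Z_\theta|\,d\nu;\ \Omega_{L-1}]\to0$. In particular, $\int Z_\theta\,d\nu<\infty$ a.s.

Combine this with (16), (17), Lemmas 7 and 9, and Proposition 10. For any event $O\in\bigcup_k\mathcal F_k$,
$$\limsup_m\limsup_\ell\limsup_n\Big|\mathbb E\big[e^{-\mathcal E_n(f)};O\big]-\mathbb E\big[e^{-\int Z_\theta\Gamma_\theta^{L,m,\ell}d\nu};O\big]\Big|\le\varepsilon_L.\tag{18}$$

*Step 3: identifying the constant.* Fix a non-lattice $\theta$, and write $\Gamma_\theta=\Gamma_\theta(f(\theta,\cdot))$. Apply (18) in the one-point case and compare with (F2):
$$\lim_{L\to\infty}\limsup_m\limsup_\ell\Big|\mathbb Ee^{-Z_\theta\Gamma_\theta}-\mathbb Ee^{-Z_\theta\Gamma_\theta^{L,m,\ell}}\Big|=0.$$
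The map $t\mapsto\mathbb Ee^{-tZ_\theta}$ is continuous and strictly decreasing. So both
$$\liminf_m\liminf_\ell\Gamma_\theta^{L,m,\ell}\qquad\text{and}\qquad\limsup_m\limsup_\ell\Gamma_\theta^{L,m,\ell}$$
increase to $\Gamma_\theta$ as $L\to\infty$. This also shows that $\Gamma_\theta$ is measurable in $\theta$.

Return to (18) on the sphere. Since $\Gamma_\theta^{L,m,\ell}\le C(1+L)$ and $\int Z_\theta\,d\nu<\infty$, Fatou's lemma applies in both directions to the limits in $\ell$ and $m$. Monotone convergence in $L$ then gives
$$\mathbb E\big[e^{-\mathcal E_n(f)};O\big]\to\mathbb E\Big[\exp\Big(-\int Z_\theta\,\Gamma_\theta(f(\theta,\cdot))\,\nu(d\theta)\Big);O\Big]=\mathbb E\big[e^{-\mathcal E_\nu(f)};O\big].$$
By approximation, this holds for every event $O$ determined by the branching random walk.

*Step 4: conclusion.* By Lemma 7, (11) and Lemma 8, the variables $\mathcal E_n(\mathbb S\times[-A,\infty))$ are tight for each $A$. By Lemma 7, no mass escapes to $+\infty$. Smooth compactly supported test functions determine the limit law, so stable convergence follows. The maxima converge too, and their limit is a.s. less than $+\infty$.

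Each decoration has maximum $0$. So, given the branching random walk, $\mathcal E_\nu$ has no point above $x$ with probability $\exp(-\int\gamma_\theta Z_\theta e^{-\lambda_\theta x}d\nu)$. It follows that $\int\gamma_\theta Z_\theta\,d\nu<\infty$ a.s. This integral is positive on survival, by (F1) and Fubini's theorem. ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 4

**Almost every direction is non-lattice.** The support of the mean measure lies in no affine hyperplane. So it contains three affinely independent points $x_0,x_1,x_2$. If $\theta$ is a lattice direction, then $\theta\cdot(x_1-x_0)$ and $\theta\cdot(x_2-x_0)$ are rationally dependent. Such directions lie in a countable union of hyperplanes.

**The hypotheses of [3] imply (H).** Let $N$ be the number of children. In [3] it is assumed that all projections have the same law, that $\mathbb EN>1$, and that $\lambda$ exists. It is also assumed that $\mathbb EN^2$ and $\mathbb E[NW((\lambda+\varepsilon)\theta)]$ are finite for some $\varepsilon>0$. Thus $\Psi$ is finite on the ball of radius $\lambda+\varepsilon$. For $p=\min(2,1+\varepsilon/\lambda)$,
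$$W(\lambda\theta)^p\le N^{p-1}W(p\lambda\theta)\le N^2+NW((\lambda+\varepsilon)\theta),$$
and the right side is integrable.

**Proof of Theorem 1.** All projections have the same law, so every direction is non-lattice. Taking $\theta'=-\theta$ in (3) shows $c>0$. Apply Theorem 3 with $h\equiv c$ and $h_n\equiv r_n$. Then $D_n(x)=|x|-r_n$, $\Theta_n(x)=x/|x|$, and $\nu_n=(\lambda c/2\pi)^\kappa d\theta$ for every $n$. ∎

**Proof of Corollary 4.** By (3), $\nabla c(\theta)=v_\theta$, and $h_n(\theta)=nc_\theta+\frac{d-4}{2\lambda_\theta}\log n$ is admissible with $h=c$. Here $\nu_n=(\lambda_\theta/2\pi)^\kappa\sqrt{\det Q_\theta}\,d\theta$. This measure does not depend on $n$ and is absolutely continuous, so Theorem 3 applies. ∎

**Proof of Theorem 2.** By (3), $c_\theta+c_{-\theta}>0$, so $\rho>0$. The integral $\int e^{-n\lambda_\theta(\rho-c_\theta)}d\theta$ lies between $\delta n^{-\kappa}$ and $C$. Hence (2) gives $r_n=\rho n+O(\log n)$. It also gives $|r_{n+1}-r_n|\le C$. So $h_n\equiv r_n$ is admissible with $h\equiv\rho$, and
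$$\nu_n(d\theta)=(\lambda_\theta\rho/2\pi)^\kappa\,n^{(d-4)/2}e^{-\lambda_\theta(r_n-nc_\theta)}d\theta.$$
The mass of $\nu_n$ is bounded above and below, and its limit points are carried by $\mathbb S_{\max}$. Theorem 3 gives (b).

For (c), use the stated centring in the last display. Directions farther than $n^{-1/3}$ from $\mathbb S_{\max}$ are negligible. For the others, $(\lambda_\theta-\lambda)\log n\to0$. Laplace's method in the $d-1-k$ normal directions shows that $\nu_n$ converges to the stated $\nu$, and Theorem 3 applies.

It remains to prove (a), where lattice directions are allowed. The upper tail of $R_n-r_n$ is controlled by Lemma 7.

For the lower tail, apply Lemma 6 with $\phi_*$ and $x=x'=1$. By compactness of $\mathbb S$, for large $n$,
$$n^{3/2}E_\theta[\phi_*(S_n-y_n(\theta));B_n(1,1)]\ge\delta$$
uniformly over $\theta$ with $y_n(\theta)\le\log^2n$. By Lemma 5(c), the part with $|S_n-y_n(\theta)|>L_0$ is $O(1/L_0)$. So by (10), for a large fixed $L_0$, the mass of $\mathbf M_n^{L_0}$ is bounded below. By Lemma 8(i), the same holds for the $\ell$-regular candidates, for a large fixed $\ell$.

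By Lemma 8(ii) and (R2), the particle in such a pair is $L$-tame for some $L=L(\ell,L_0)$. By (6), each $L$-tame particle forms $L_0$-candidates with a set of directions of bounded $\mu_n$-measure. Hence the expected number of $L$-tame particles is at least some $\delta_1>0$.

By Lemma 9, choose $m$ with $\mathbb EJ_m\le\delta_1/2$ for large $n$. Each particle of generation $m$ has at most $K_m$ tame descendants that are not counted in $J_m$. Thus
$$\delta_1/2\le K_m\,\mathbb E\big[\#\{|w|=m\};\ R_n\ge r_n-L\big].$$
The variable $\#\{|w|=m\}$ is integrable and does not depend on $n$. So there is $\delta_2>0$ with $\mathbb P(R_n\ge r_n-L)\ge\delta_2$ for all large $n$.

Given $\varepsilon>0$, choose $j$ with $(1-\delta_2)^j\le\varepsilon$. The population tends to infinity on survival. So there are $k$ and $M$ such that, outside an event of probability $\varepsilon$, survival implies that generation $k$ has at least $j$ particles of norm at most $M$. Their subtrees are independent. Hence, for large $n$,
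$$\mathbb P(\text{survival},\ R_{n+k}<r_n-L-M)\le2\varepsilon.$$
Since $|r_{n+k}-r_n|\le Ck$, this proves (a). ∎
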